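\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\RM}{\mathbb{R}}

\title{A Short Proof of the Orbital Stability of Periodic Traveling Waves of the Generalized Korteweg-de Vries Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Johnson's criterion for the orbital stability of periodic traveling
waves of the generalized Korteweg-de Vries equation
\[
u_t=u_{xxx}+f(u)_x
\]
under perturbations of the same period. Cutting the wave at its trough and its crest, we write the
constrained second variation of the energy as a value of the Hessian of the classical action plus
the integral of a square. This identity replaces all of the spectral theory in the earlier proofs.
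It gives stability whenever the Hessian has two positive eigenvalues.
\end{abstract}

\section{Introduction}

We consider the generalized Korteweg-de Vries (gKdV) equation
\begin{equation}
u_t=u_{xxx}+f(u)_x,\label{gkdv}
\end{equation}
with $f\in C^1(\RM)$, and its traveling waves $u(x+ct)$. The energy method for such waves was
developed for solitary profiles by Benjamin \cite{Ben}, Bona \cite{Bona}, Grillakis, Shatah and
Strauss \cite{GSS}, and Bona, Souganidis and Strauss \cite{BSS}. The profile is a critical point of
a conserved functional whose second variation is
\[
\mathcal{L}=-\partial_x^2+c-f'(u).
\]
The main task is to show that $\mathcal{L}$ is positive, modulo translations, in the directions
allowed by the other conservation laws.

For periodic profiles, Angulo Pava, Bona and Scialom \cite{ABS} applied this method to the cnoidal
waves of the KdV equation. Johnson \cite{J} then found a criterion for general $f$. Up to
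translation, the periodic waves depend on two integration constants $a,E$ and on the speed $c$. His
criterion involves the derivatives of the period $T$, the mass $M$ and the momentum $P$ with respect
to these parameters, that is, the Hessian of the classical action $K$. Bronski, Johnson and Kapitula
\cite{BJK} extended it through an index theorem. Benzoni-Gavage, Mietka and Rodrigues \cite{BMR},
building on \cite{BNR}, treated a wider class of equations, and for \eqref{gkdv} they require only
that $T_E\neq0$ and that $D^2K$ be invertible with one negative eigenvalue. Alves, Natali and Pastor
\cite{ANP} shortened the nonlinear part of the argument by adapting a Lyapunov function of Stuart
\cite{St}, taking the spectral properties of $\mathcal{L}$ as a hypothesis.

The proofs in \cite{J,BJK,BMR} reach positivity in three steps. Oscillation theory shows that
$\mathcal{L}$ has one or two negative eigenvalues. A further argument, such as a computation of the
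slope of the Floquet discriminant, shows that the sign of $T_E$ decides between these cases.
Finally, a spectral decomposition or an index formula counts the negative directions removed by the
constraints. We replace these three steps by an integration by parts and the completion of a square,
and so obtain a self-contained proof of the main theorem of \cite{J}. The notation in its statement
is defined in sections 2 and 3.

\begin{thm}[Johnson]\label{main}
Let $u(x+ct)$ be a nonconstant periodic traveling wave of \eqref{gkdv} with minimal period $T$, and
let $X=H^1(\RM/T\mathbb{Z})$. Suppose that
\begin{equation}
T_E>0,\qquad\{T,M\}_{a,E}>0,\qquad\{T,M,P\}_{a,E,c}>0.\label{signs}
\end{equation}
Then there are $C_0,\varepsilon>0$ such that, whenever $\|\phi_0\|_X<\varepsilon$, the solution
$\phi$ of \eqref{gkdv} with $\phi(\cdot,0)=u+\phi_0$ obeys
\[
\inf_{\xi\in\RM}\|\phi(\cdot,t)-u(\cdot+ct+\xi)\|_X\leq C_0\|\phi_0\|_X\qquad\text{for all }t>0.
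\]
\end{thm}

\begin{rem}
In \cite{J} the space $X$ is left unspecified, and the flow is assumed to be globally well posed in
it and to conserve energy, mass and momentum. The argument there compares the energy with the
squared $X$-distance from above and from below, so we take $X$ to be the energy space, as in
\cite{ANP}. We use only that a solution is continuous in time with values in $X$ and conserves these
three quantities. For a solution that is not assumed global, the estimate holds throughout its
interval of existence. The perturbation need not preserve the mass or the momentum of $u$.
\end{rem}

Our tools are classical. Lemma \ref{jacobi} is Jacobi's factorization of the second variation.
Splitting a variation into a broken solution of the linearized equation and a remainder vanishing at
the breaks is a device from Morse's theory of closed extremals \cite{Morse}; see \cite{Fen} for a
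recent treatment of unconstrained periodic problems. The derivatives of $u$ in $a$, $E$ and $c$ are
central to \cite{BrJ,J,BJK}. In the nonlinear step we add squares of the constraints to the energy,
following \cite{St,ANP}, and use a standard weak compactness argument, as in \cite{W}. What appears
to be new is to insert \emph{all} the parameter derivatives into the quadratic form, including those
which change the period and therefore have a corner, and to use them to interpolate at the trough
and the crest (Lemmas \ref{identity} and \ref{positive}).

Section 2 describes the family of periodic waves and computes the Hessian of the action. Section 3
proves Theorem \ref{main}. In section 4 we observe that the condition on the Hessian used in the
proof is also necessary for the positivity of the constrained second variation.

\section{Properties of the Periodic Traveling Waves}

Let $F'=f$, $F(0)=0$, and $V(s)=F(s)-\frac{c}{2}s^2-as$. The profile of a traveling wave satisfies
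\begin{align}
u_{xx}+V'(u)&=0,\label{ode}\\
\tfrac12u_x^2+V(u)&=E\label{first}
\end{align}
for some constants $a$ and $E$. Suppose that $u$ is periodic and nonconstant, with minimum $u_-$ and
maximum $u_+$, and translate it so that $u(0)=u_-$. By uniqueness for \eqref{ode}, $u$ is symmetric
about each of its critical points, and $u_{xx}\neq0$ there. Hence $u$ is even, $u_x>0$ on $(0,T/2)$,
$u(T/2)=u_+$, and the zeros $0$ and $T/2$ of $u_x$ are simple.

Since $V'(u_-)\neq0$, the root $u_-$ of $V=E$ continues as a $C^1$ function of $(a,E,c)$. Solving
\eqref{ode} with initial data $(u_-,0)$ gives a family of even solutions for which $u$ and $u_x$ are
$C^1$ in $(x,a,E,c)$. The simple zero $T/2$ of $u_x$ also continues as a $C^1$ function, so these
solutions are periodic. With $I=[-T/2,T/2]$, their mass, momentum and action
are\footnote{Omitting the factor $\frac12$ in $P$ does not affect \eqref{signs}.}
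\[
M=\int_Iu\,dx,\qquad P=\frac12\int_Iu^2\,dx,\qquad K=\int_Iu_x^2\,dx.
\]
Braces denote Jacobian determinants. Thus $\{T,M\}_{a,E}=T_aM_E-T_EM_a$, and $\{T,M,P\}_{a,E,c}$ is
the determinant of $\partial(T,M,P)/\partial(a,E,c)$. We write $\langle\cdot,\cdot\rangle$ for the
inner product of $L^2(I)$.

For $\eta=(\eta_a,\eta_E,\eta_c)\in\RM^3$, let
$\partial_\eta=\eta_a\partial_a+\eta_E\partial_E+\eta_c\partial_c$ and put
\[
w=w_\eta=\partial_\eta u,\qquad q(s)=q_\eta(s)=\eta_E+\eta_as+\tfrac12\eta_cs^2.
\]
The function $w$ is even and of class $C^2$. Applying $\partial_\eta$ to \eqref{ode}, to
\eqref{first}, and to the relation $u_x(T/2)=0$ gives
\begin{align}
\mathcal{L}w&=-q'(u),\label{d1}\\
u_xw_x-u_{xx}w&=q(u),\label{d2}\\
2w_x(T/2)&=-u_{xx}(T/2)\,\partial_\eta T.\label{d3}
\end{align}
Because $u_x$ vanishes at the ends of $I$, an integration by parts and \eqref{d2} yield
\[
\partial_\eta K=2\int_Iu_xw_x\,dx=\int_I(u_xw_x-u_{xx}w)\,dx=\int_Iq(u)\,dx.
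\]
This is the well-known relation $\nabla_{a,E,c}K=(M,T,P)$, and it shows that $K$ is $C^2$.
Differentiating once more, we get
$D^2K(\eta,\eta)=q(u_+)\,\partial_\eta T+\langle q'(u),w\rangle$. At $x=T/2$, equations \eqref{d2}
and \eqref{d3} give $q(u_+)\,\partial_\eta T=-u_{xx}w\,\partial_\eta T=2ww_x$. As $ww_x$ is odd, we
conclude that
\begin{equation}
D^2K(\eta,\eta)=\big[ww_x\big]_{-T/2}^{T/2}+\langle q'(u),w\rangle.\label{hess}
\end{equation}

\section{Orbital Stability}

From now on the wave $u$ and its parameters are fixed. We identify $X$ with the space of real
functions in $H^1(I)$ taking equal values at the two ends, with
$\|v\|_X^2=\int_I(v_x^2+v^2)\,dx$. The distance from $\phi\in X$ to the orbit of $u$ is
\[
\rho(\phi)=\min_{\xi\in\RM}\|\phi-u(\cdot+\xi)\|_X.
\]
We prove the following stronger form of Theorem \ref{main}.

\begin{prop}\label{stable}
Suppose that $D^2K$ is positive definite on some two-dimensional subspace $\Pi\subset\RM^3$. Then
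there are $C_0,\varepsilon>0$ such that every solution of \eqref{gkdv} with
$\rho(\phi(\cdot,0))<\varepsilon$ satisfies $\rho(\phi(\cdot,t))\leq C_0\,\rho(\phi(\cdot,0))$ for
all $t>0$.
\end{prop}

To see that this contains Theorem \ref{main}, order the variables as $(E,a,c)$. The leading
principal minors of $D^2K$ are then $T_E$, $-\{T,M\}_{a,E}$ and $-\{T,M,P\}_{a,E,c}$. Under
\eqref{signs}, completing squares therefore reduces $D^2K$ to a diagonal form with coefficients
\[
T_E>0,\qquad-\frac{\{T,M\}_{a,E}}{T_E}<0,\qquad\frac{\{T,M,P\}_{a,E,c}}{\{T,M\}_{a,E}}>0.
\]
So $\Pi$ exists, and the theorem follows because $\rho(u+\phi_0)\leq\|\phi_0\|_X$.

The flow conserves the mass, the momentum and the augmented energy,
\[
\mathcal{M}(\phi)=\int_I\phi\,dx,\qquad\mathcal{P}(\phi)=\frac12\int_I\phi^2\,dx,\qquad
\mathcal{E}_0(\phi)=\int_I\Big(\frac12\phi_x^2-V(\phi)\Big)dx,
\]
the last being the usual energy plus $a\mathcal{M}+c\mathcal{P}$. It therefore conserves the
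translation invariant functional
\[
\Lambda(\phi)=|\mathcal{E}_0(\phi)-\mathcal{E}_0(u)|+|\mathcal{M}(\phi)-M|^2+|\mathcal{P}(\phi)-P|^2.
\]
Stability will follow once we know that $\Lambda$ is comparable to $\rho^2$ near the orbit.

\begin{prop}\label{coercive}
Under the hypothesis of Proposition \ref{stable}, there are $C\geq1$ and $\delta>0$ such that
\[
C^{-1}\rho(\phi)^2\leq\Lambda(\phi)\leq C\rho(\phi)^2\qquad\text{whenever }\rho(\phi)\leq\delta.
\]
\end{prop}

We prepare the proof with three lemmas on the second variation
\[
Q(v,y)=\int_I\big(v_xy_x+(c-f'(u))vy\big)\,dx,\qquad Q(v)=Q(v,v).
\]
They involve two subspaces of $X$:
\begin{align*}
\mathcal{T}_0&=\{v\in X:\langle1,v\rangle=\langle u,v\rangle=0\},\\
Z&=\{z\in X:z(0)=z(\pm T/2)=0\}.
\end{align*}
We need positivity on $\mathcal{T}_0$, and we begin with $Z$, where it is easy.

\begin{lem}\label{jacobi}
If $z\in Z$, then $Q(z)\geq0$. Equality holds exactly when $z/u_x$ is constant on each of
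$(-T/2,0)$ and $(0,T/2)$.
\end{lem}

\begin{proof}
On these two intervals let $h=u_{xx}/u_x$. By \eqref{ode}, $h_x+h^2=u_{xxx}/u_x=c-f'(u)$, and so
\[
z_x^2+(c-f'(u))z^2=(z_x-hz)^2+(hz^2)_x.
\]
Near an endpoint $x_0$ of either interval we have $h=O(|x-x_0|^{-1})$, while the Cauchy-Schwarz
inequality gives $z(x)^2\leq|x-x_0|\,\big|\int_{x_0}^xz_x^2\big|=o(|x-x_0|)$. Hence $hz^2\to0$ at
the endpoints, and
\[
Q(z)=\int_I(z_x-hz)^2\,dx=\int_Iu_x^2\,\big((z/u_x)_x\big)^2\,dx.\qedhere
\]
\end{proof}

Since $w_\eta$ is even, its restriction to $I$ belongs to $X$ for every $\eta$. By \eqref{d3}, its
periodic extension has a corner at the crest when $\partial_\eta T\neq0$. The contribution of this
corner to $Q$ is exactly the boundary term in \eqref{hess}, and this gives the key identity.

\begin{lem}\label{identity}
If $v=w_\eta+z$ with $\eta\in\RM^3$ and $z\in Z$, and if $v\in\mathcal{T}_0$, then
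\begin{equation}
Q(v)=D^2K(\eta,\eta)+Q(z).\label{key}
\end{equation}
\end{lem}

\begin{proof}
Integrate by parts on $I$ and use \eqref{d1}. This gives $Q(w,z)=-\langle q'(u),z\rangle$ and, by
\eqref{hess},
\[
Q(w)=\big[ww_x\big]_{-T/2}^{T/2}-\langle q'(u),w\rangle=D^2K(\eta,\eta)-2\langle q'(u),w\rangle.
\]
Thus $Q(v)=D^2K(\eta,\eta)+Q(z)-2\langle q'(u),v\rangle$. The last term vanishes, because
$q'(u)=\eta_a+\eta_cu$ and $v\in\mathcal{T}_0$.
\end{proof}

We apply \eqref{key} twice: first to show that such a splitting always exists with $\eta\in\Pi$,
and then to read off the sign of $Q$.

\begin{lem}\label{positive}
Under the hypothesis of Proposition \ref{stable}, $Q(v)>0$ for every $v\in\mathcal{T}_0$ which is
not a multiple of $u_x$.
\end{lem}

\begin{proof}
Consider the linear map $\eta\mapsto(w_\eta(0),w_\eta(T/2))$ from $\Pi$ to $\RM^2$. If $\eta$ lies
in its kernel, then $w_\eta\in Z$, and \eqref{key} with $v=0$ and $z=-w_\eta$ gives
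$D^2K(\eta,\eta)=-Q(z)\leq0$, so that $\eta=0$. The map is therefore injective, and hence onto.
Consequently every $v\in X$ can be written as $v=w_\eta+z$ with $\eta\in\Pi$ and $z\in Z$.

Now let $v\in\mathcal{T}_0$ and $Q(v)\leq0$. Both terms on the right of \eqref{key} are
nonnegative, so both vanish. Thus $\eta=0$, and by Lemma \ref{jacobi} the function $v=z$ equals
$\alpha u_x$ on $(0,T/2)$ and $\beta u_x$ on $(-T/2,0)$ for some constants $\alpha,\beta$. Finally,
$0=\langle1,v\rangle=(\alpha-\beta)(u_+-u_-)$, and so $v=\alpha u_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coercive}]
Since $V\in C^2$ and $X$ embeds in $C(I)$, Taylor's formula and \eqref{ode} give, as
$\|v\|_X\to0$,
\begin{equation}
\Lambda(u+v)=\tfrac12|Q(v)|+\langle1,v\rangle^2+\langle u,v\rangle^2+o(\|v\|_X^2).\label{taylor}
\end{equation}
Together with translation invariance, this proves the upper bound.

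If the lower bound fails for all $C$ and $\delta$, there are $\phi_n$ with
$0<r_n=\rho(\phi_n)\to0$ and $\Lambda(\phi_n)/r_n^2\to0$. After translating $\phi_n$ we may write
$\phi_n=u+r_nv_n$ with $\|v_n\|_X=1$. The function $\xi\mapsto\|\phi_n-u(\cdot+\xi)\|_X^2$ is then
minimal at $\xi=0$, so $v_n$ is orthogonal to $u_x$ in $X$. Along a subsequence, $v_n$ converges
weakly in $X$ and uniformly on $I$ to some $v$. This limit is orthogonal to $u_x$ in $X$, and
$\|v\|_X\leq1$.

By \eqref{taylor}, $Q(v_n)\to0$ and $v\in\mathcal{T}_0$. Passing to the limit in
\[
Q(v_n)-\|v_n\|_X^2=\int_I(c-1-f'(u))\,v_n^2\,dx,
\]
we find that $Q(v)=\|v\|_X^2-1\leq0$. By Lemma \ref{positive}, $v$ is a multiple of $u_x$, and
orthogonality forces $v=0$. This contradicts $Q(v)=\|v\|_X^2-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Take $C_0=C$ and $\varepsilon=\delta/C$, and let $r(t)=\rho(\phi(\cdot,t))$, so that
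$r(0)<\varepsilon\leq\delta$. At any time when $r(t)\leq\delta$, Proposition \ref{coercive} gives
\[
r(t)^2\leq C\Lambda(\phi(\cdot,t))=C\Lambda(\phi(\cdot,0))\leq C^2r(0)^2<\delta^2.
\]
The continuous function $r$ therefore never reaches $\delta$, and $r(t)\leq Cr(0)$ for all $t>0$.
This proves Proposition \ref{stable}, and with it Theorem \ref{main}.
\end{proof}

\section{Concluding Remarks}

The three inequalities \eqref{signs} were used only to produce two positive eigenvalues of $D^2K$.
Proposition \ref{stable} therefore also contains the criterion of \cite{BJK,BMR} for the co-periodic
stability of waves of \eqref{gkdv}, and shows that the assumption $T_E\neq0$ made there can be
dropped.

Moreover, the hypothesis of Lemma \ref{positive} is equivalent to its conclusion. Indeed, suppose
that the conclusion holds. By Lemma \ref{jacobi}, the function $|u_x|\in Z$ has $Q(|u_x|)=0$. The
pairs $(\eta,\beta)\in\RM^3\times\RM$ for which $v=w_\eta+\beta|u_x|$ lies in $\mathcal{T}_0$ form a
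space $S$ of dimension at least two. If $v=0$, then \eqref{d2} gives $q_\eta(u)=0$ on $(0,T/2)$,
whence $\eta=0$ and $\beta=0$. A nonzero pair in $S$ thus gives a nonzero even function $v$, which
cannot be a multiple of the odd function $u_x$. By \eqref{key}, $D^2K(\eta,\eta)=Q(v)>0$. So the
projection $(\eta,\beta)\mapsto\eta$ is injective on $S$, and $D^2K$ is positive definite on its
image.

The proof depends on the profile equation being a scalar ordinary differential equation of second
order, and on the period containing a single crest. It does not address nonlocal dispersion
\cite{ANP}, the count of unstable eigenvalues for multiples of the period \cite{BJK}, or localized
perturbations, which Bukieda and de Rijk \cite{BdR} have recently treated for the KdV equation.

\end{document}
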